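\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\Emot}{E^{\mathrm{mot}}}
\newcommand{\lau}{(\!(1/t)\!)}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

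\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The shtuka of an Anderson module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taelman expressed the unit and class modules of the Carlitz module as $\Ext$ modules of a shtuka, and asked for a generalization. We give one for all Anderson modules over the ring of integers of a function field. The coefficient ring and the reduction are arbitrary, and the module need not be abelian or uniformizable. We characterize the shtukas that occur and show that, up to nil-isomorphism, they form a category equivalent to that of Anderson modules.

The shtuka can be chosen to extend the dual motive for every model of a Drinfeld module, and for a canonical model of every abelian module. For general models this already fails in dimension two.
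\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Notation}

We fix a finite field $k$ with $q$ elements, over which all unadorned products and tensor products are taken. Let $C$ be a smooth projective geometrically connected curve over $k$, let $\infty\in C$ be a closed point, and let $A$ be the coordinate ring of $C-\infty$. Put $\Omega=\Omega^1_{A/k}$.

Let $X\to C$ be a finite morphism from a smooth connected curve with function field $K$. Write $Y=\Spec R$ for the inverse image of $\Spec A$ and $Z=X-Y$ for its reduced complement. For $z\in Z$ let $K_z$ be the completion of $K$ at $z$, and $\cO_z$ its valuation ring. We choose a non-constant $t\in A$ and call its image in $R$ $\theta$.

Put $X_A=X\times\Spec A$. Let $\tau$ be the endomorphism of $X_A$ given by the $q$-Frobenius on $X$ and the identity on $A$. It is finite and faithfully flat, and we write $s\mapsto s^{(1)}$ for its effect on functions. Quasi-coherent sheaves on $X_A$ are regarded as sheaves of $\cO_X\otimes A$-modules on $X$. The ring $S=R\otimes A$ is a regular domain of dimension two. The kernel $J$ of the multiplication $S\to R$ defines a divisor $\Gamma\subset Y\times \Spec A$, which is closed in $X_A$.

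\subsection{Anderson modules}

\begin{definition}
An \emph{Anderson module} of dimension $d$ over $Y$ is a smooth affine $A$-module scheme $E$ over $Y$ such that every fibre is isomorphic to $\Ga^d$ as a $k$-vector space scheme, and such that $\Lie E$ is killed by a power of $J$. Anderson modules over $K$ are defined in the same way.
\end{definition}

No condition is imposed on the reduction of $E$. For example, a Drinfeld module over $K$ whose coefficients lie in $R$ defines an Anderson module over $Y$, whatever its leading coefficients are.

\subsection{The sheaf defined by the exponential}

For $z\in Z$ there is a unique entire $A$-linear map
\[
 \exp\colon \Lie E(K_z)\to E(K_z)
\]
whose derivative is the identity. (See \cite{Anderson} for $A=k[t]$; the general case follows from the uniqueness.) It is a local homeomorphism, and we write $\log$ for its inverse near $0$. As in \cite{Carlitz}, we use it to extend $E$ to a sheaf of $A$-modules on $X$:
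\[
 \Ebar(U)=\Big\{(e,(v_z)_z)\in E(U\cap Y)\times\prod_{z\in U\cap Z}\Lie E(K_z)\ \Big|\ \exp v_z=e\text{ for all }z\Big\}.
\]
With $K_\infty=\prod_{z\in Z}K_z$ one has (see \S\ref{sec:ext})
\begin{equation}\label{eq:units}
 \rH^0(X,\Ebar)=\exp^{-1}E(R),\qquad
 \rH^1(X,\Ebar)=\frac{E(K_\infty)}{E(R)+\exp\Lie E(K_\infty)}.
\end{equation}
These are the unit module and the class module introduced by Taelman \cite{Dirichlet}. For the Carlitz module he gave in \cite{Carlitz} an algebraic description of $\Ebar$ by means of a shtuka. In Remark 5 of that paper he asked for the analogue for Drinfeld modules over general $A$ and for abelian $t$-modules. We answer this question for all Anderson modules. Earlier partial answers are discussed in \S\ref{sec:remarks}.

\subsection{An algebraic description of the sheaf $\Ebar$}

A \emph{shtuka} on $X$ is a diagram
\[
 \M=\Big[\M\overset{\sigma}{\longrightarrow}\M'\overset{j}{\longleftarrow}\tau^*\M\Big]
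\]
of quasi-coherent sheaves on $X_A$, and likewise on $Y$ or over $K$. Let $\phi\colon\M\to\M'$ be the $\tau$-linear map corresponding to $j$. We put
\[
 \partial=\sigma-\phi,\qquad \nu=\sigma^{-1}\phi,
\]
the latter wherever $\sigma$ is invertible. A coherent shtuka is called \emph{nil} if $\sigma$ is bijective and $\nu$ is nilpotent.

\begin{definition}
An \emph{Anderson shtuka} on $X$ is a shtuka with $\M$ and $\M'$ locally free of finite rank, such that
\begin{enumerate}
\item[(S1)] $\sigma$ is an isomorphism outside $\Gamma$;
\item[(S2)] $\nu^n x\to 0$ as $n\to\infty$, for every $x\in \M(Y)\otimes_{R[t]}K\lau$;
\item[(S3)] the restriction of $\M$ to $\{z\}\times\Spec A$ is nil for every $z\in Z$.
\end{enumerate}
Anderson shtukas on $Y$ or over $K$ are defined by (S1) and (S2).
\end{definition}

In (S2) the Frobenius acts on $K\lau$ through the coefficients, and $\sigma$ is invertible because $t-\theta\in J$. The condition does not depend on $t$, by Proposition \ref{prop:criterion} below. The Carlitz shtuka of \cite{Carlitz}, with $\sigma=t-\theta$ and $j=1$, is an Anderson shtuka.

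\begin{theorem}\label{thm:resolution}
\begin{enumerate}
\item Let $\M$ be an Anderson shtuka on $X$. The functor
\[
 B\mapsto \coker\big(\partial\colon \M(Y)\otimes_R B\to \M'(Y)\otimes_R B\big)
\]
on $R$-algebras is represented by an Anderson module $E=E(\M)$ over $Y$, and there is a short exact sequence of sheaves of $A$-modules on $X$, natural in $\M$,
\[
 0\longrightarrow \M\overset{\partial}{\longrightarrow}\M'\longrightarrow\Ebar\longrightarrow 0.
\]
\item Every Anderson module over $Y$ is isomorphic to $E(\M)$ for some Anderson shtuka $\M$ on $X$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:resolution}.

\subsection{Interpretation in terms of extensions}

The shtukas on $X$ form an $A$-linear abelian category. Let $\one$ be the shtuka with $\M=\M'=\cO_{X_A}$ and $\sigma=j=1$.

\begin{theorem}\label{thm:ext}
For an Anderson shtuka $\M$ on $X$ with $E=E(\M)$ there are natural isomorphisms
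\[
 \Ext^i(\one,\M)\cong \rH^{i-1}(X,\Ebar)\qquad\text{for all } i.
\]
In particular, the unit and class modules of every Anderson module over $Y$ are $\Ext^1$ and $\Ext^2$ of a locally free shtuka.
\end{theorem}

The shtuka is not determined by $E$, but the ambiguity can be described exactly. Call a morphism of coherent shtukas a \emph{nil-isomorphism} if its kernel and cokernel are nil over $Y$.

\begin{theorem}\label{thm:equivalence}
The functor $\M\mapsto E(\M)$ induces an equivalence from the category of Anderson shtukas on $X$, localized at the nil-isomorphisms, to the category of Anderson modules over $Y$.
\end{theorem}

These two theorems are proved in \S\ref{sec:ext} and \S\ref{sec:equivalence}.

\subsection{Comparison with the motive}

Let $E$ be an Anderson module over $K$, with motive $M=\Hom_k(E,\Ga)$. One calls $E$ \emph{abelian} of rank $r$ if $M$ is projective of finite rank $r$ over $K\otimes A$. The same definition applies over $Y$, where it is a good reduction condition. For abelian $E$ put $M^*=\Hom_{K\otimes A}(M,K\otimes\Omega)$ and
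\[
 \cD(E)=\Big[M^*\overset{\sigma}{\longrightarrow}\tau^*M^*\overset{1}{\longleftarrow}\tau^*M^*\Big],
\]
where $\sigma$ is the transpose of the structure map $\tau^*M\to M$. This is the dual of the motive, twisted by $\Omega$.

One would like the shtuka of Theorem \ref{thm:resolution} to extend $\cD(E)$. A \emph{model} of $E$ is an Anderson module over $Y$ with an identification of its generic fibre with $E$. We write $\cE_1\le\cE_2$ if the identity of $E$ extends to a morphism of models $\cE_1\to\cE_2$.

\begin{theorem}\label{thm:motive}
Let $E$ be an abelian Anderson module of rank $r$ over $K$.
\begin{enumerate}
\item If $E(\M)$ is a model of $E$, then $\M$ has rank at least $r$. Equality holds if and only if the base change of $\M$ to $K$ is isomorphic to $\cD(E)$.
\item Among the models that come from Anderson shtukas of rank $r$ there is a largest one, $\Emot$. It is functorial in $E$. A model which is abelian over $Y$ is equal to $\Emot$.
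\item If $E$ is a Drinfeld module, then every model of $E$ comes from an Anderson shtuka of rank $r$. So $\Emot$ is the largest of all models.
\item For $A=k[t]$ and $X=C$ there is an $E$ of dimension two and rank two having a model strictly larger than $\Emot$. This model comes from no Anderson shtuka of rank two.
\end{enumerate}
\end{theorem}

Gazda \cite{Integral,Regulators} attaches to the $A$-motive $M^*$ a module $\Ext^{1,\mathrm{reg}}_R(\one,M^*)$ of integral regulated extensions. In the uniformizable case he also defines a submodule $\Ext^{1,\mathrm{reg}}_{R,\infty}(\one,M^*)$ and a class module $\Cl(M^*)$. In \cite{BW} he identifies these with Taelman's modules when the reduction is good everywhere. That hypothesis can now be removed.

\begin{corollary}\label{cor:gazda}
For every abelian $E$ over $K$ we have $\Ext^{1,\mathrm{reg}}_R(\one,M^*)\cong\Emot(R)$. If $E$ is uniformizable, then $\Ext^{1,\mathrm{reg}}_{R,\infty}(\one,M^*)$ corresponds to the image of $\rH^0(X,\overline{\Emot})$ in $\Emot(R)$, and $\Cl(M^*)\cong\rH^1(X,\overline{\Emot})$.
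\end{corollary}

The proofs are in \S\ref{sec:motive}.

\subsection{Remarks}\label{sec:remarks}

\begin{remark}
For $A=k[t]$, Fang \cite[\S1]{Fang} constructs an explicit shtuka for each $t$-module over $R$. Its cokernel sheaf surjects onto $\Ebar$ with a kernel supported on $Z$. He obtains an isomorphism when the matrix of $t$ on $\Lie E$ has entries in $\rH^0(X,\cO_X(\infty))$.

For general $A$, Mornev \cite{Mornev} proves the isomorphisms of Theorem \ref{thm:ext} for his shtuka models of Drinfeld modules with everywhere good reduction. He notes that the proof carries over to Anderson modules, and leaves bad reduction open. Gazda \cite{Regulators} constructs shtuka models of $A$-motives with arbitrary reduction. His comparison \cite{BW} with the unit and class modules assumes that $E$ is uniformizable and abelian over $Y$. The same paper describes $E(R)$ and the exponential of any Anderson module by extensions of modules over $R\{\tau\}\otimes A$. Proposition \ref{prop:local} and Lemma \ref{lem:duality} below are close relatives of these descriptions.
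\end{remark}

\begin{remark}
The rank of the shtuka cannot be bounded in terms of $r$. Take $A=k[t]$ and $R=k[\theta]$, and let $t$ act on $\Ga^n$ by
\[
 (y_1,\dots,y_n)\mapsto(\theta y_1+\theta y_2,\ \dots,\ \theta y_{n-1}+\theta y_n,\ \theta y_n+y_1^q).
\]
The generic fibre is abelian of rank one. But $\Lie E$ needs $n$ generators over $S$, since $t$ kills $\Lie E/\theta\Lie E$. As $\Lie E(\M)=\coker\sigma$, every Anderson shtuka for $E$ has rank at least $n$. We do not determine the smallest possible rank for a general model.
\end{remark}

\begin{remark}
Several of the tools are borrowed. The patching argument of \S\ref{sec:conclusion} is that of \cite{Carlitz}. The passage to $\Ext$ goes back to V.~Lafforgue \cite{Lafforgue}, and nil-isomorphisms to B\"ockle and Pink \cite{BP}. Hochschild cohomology of $A$ is a main tool in \cite{Mornev}. Lemma \ref{lem:vector} imitates an argument of Seshadri \cite{Seshadri}. Proposition \ref{prop:criterion} extends the characterization of abelian $t$-motives by their weights \cite{Thesis}, and its proof follows Ranicki's criterion for finite domination \cite{Ranicki}. Lemma \ref{lem:stable} is an instance of homotopy invariance of $K_0$ for tensor algebras \cite{Waldhausen}, and Lemma \ref{lem:linear} is Higman's linearization, also used in \cite{Fang}. Maximal models of motives are due to Gardeyn \cite{Gardeyn} and Gazda \cite{Integral}. We include proofs of all that we need from these sources.
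\end{remark}

\section{Modules over the twisted polynomial ring}\label{sec:modules}

Let $D=R\{\tau\}$ and $\Lambda=D\otimes A=\bigoplus_{i\ge0}S\tau^i$, so that $\tau s=s^{(1)}\tau$. Modules over these rings are right modules unless we say otherwise. An $R$-algebra $B$ is a left $D$-module, with $\tau b=b^q$. The results of this section and of \S\ref{sec:away} remain true, with the same proofs, if $R$ is replaced by $K$.

\subsection{Anderson modules as $\Lambda$-modules}

A finite projective $R$-module $V$ defines a \emph{vector group} $B\mapsto V\otimes_RB$. This equals $N\otimes_DB$, where $N=\Hom_k(\Ga,V)=V\otimes_RD$. The $k$-linear homomorphisms between vector groups correspond to the $D$-linear maps between the modules $N$.

\begin{lemma}\label{lem:vector}
A smooth affine $k$-vector space scheme $G$ over $Y$, all of whose fibres are isomorphic to $\Ga^d$, is isomorphic to a vector group.
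\end{lemma}

\begin{proof}
Consider $k$-linear homomorphisms $f\colon G\to V=\fa_1\oplus\dots\oplus\fa_d$ that are isomorphisms over $K$, where the $\fa_i$ are invertible $R$-modules. They exist, by clearing denominators. Choose one for which $\coker(\Lie f)$ has minimal length.

Let $\fp$ be a maximal ideal of $R$ with residue field $\kappa$. The fibre $f_\fp$ is given by a square matrix over $\kappa\{\tau\}$. By the Euclidean algorithm, elementary row operations bring it into echelon form, up to the order of the rows. These operations lift to automorphisms of $V$, namely to products of the maps $x_i\mapsto x_i+cx_l^{q^n}$ with $l\neq i$ and $c\in\fa_i\otimes_R\fa_l^{-q^n}$. So we may assume that $f_\fp$ is in echelon form. If its $i$-th row were zero, then by flatness of $G$ we could replace $\fa_i$ by $\fp\fa_i$, contradicting minimality. Hence $f_\fp$ is triangular with non-zero diagonal, and therefore finite and surjective.

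Thus $f$ is a quasi-finite, surjective, birational morphism from an integral affine scheme to a normal one. By Zariski's main theorem it is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:dictionary}
The functor $E\mapsto N(E)=\Hom_k(\Ga,E)$ is an equivalence from Anderson modules over $Y$ to those $\Lambda$-modules $N$ that are finite projective over $D$ and for which $N/N\tau$ is killed by a power of $J$. We have $E(B)=N\otimes_DB$ and $\Lie E=N/N\tau$. As a $D$-module, $N$ is of the form $V\otimes_RD$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:vector} it only remains to see that a finite projective $D$-module $N$ comes from a vector group. The functor $B\mapsto N\otimes_DB$ is a direct factor of some $\Ga^n$, hence smooth and affine. For a field $\kappa$ the left ideals of $\kappa\{\tau\}$ are principal. So finite projective left modules are free, and by duality so are the right ones. Hence the fibres are isomorphic to $\Ga^d$, where $d$ is the rank of $N/N\tau$, and Lemma \ref{lem:vector} applies.
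\end{proof}

\subsection{Shtukas as complexes of $\Lambda$-modules}

We write a shtuka $\M$ on $Y$ as a pair of $S$-modules $P$, $P'$ with maps $\sigma,\phi\colon P\to P'$. It defines a complex of $\Lambda$-modules
\[
 \M_\Lambda=\Big[P\otimes_S\Lambda\overset{\partial}{\longrightarrow}P'\otimes_S\Lambda\Big],\qquad
 \partial\Big(\sum_i x_i\tau^i\Big)=\sum_i(\sigma x_i-\phi x_{i-1})\tau^i ,
\]
whose cokernel we denote by $N(\M)$. Modulo $\tau$ this complex is $\sigma\colon P\to P'$. Tensoring it over $D$ with $B$ gives the complex of Theorem \ref{thm:resolution}. The functor $\M\mapsto\M_\Lambda$ is exact, because $\Lambda$ is free as a left $S$-module. Looking at lowest or highest terms, we see that $\partial$ is injective as soon as $\sigma$ or $\phi$ is. We say that $\M$ \emph{resolves} $E$ if $\partial$ is injective and $N(\M)\cong N(E)$.

\begin{lemma}\label{lem:nil}
A coherent shtuka $\M$ on $Y$ is nil if and only if $\M_\Lambda$ is acyclic. A morphism $\M_1\to\M_2$ of coherent shtukas with injective $\partial$ is a nil-isomorphism if and only if $N(\M_1)\to N(\M_2)$ is bijective.
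\end{lemma}

\begin{proof}
If $\M_\Lambda$ is acyclic, then $\sigma$ is bijective by reduction modulo $\tau$. If $\sigma$ is bijective, the only possible preimage of $\sigma x$ under $\partial$ is $\sum_i\nu^i(x)\tau^i$. So $\partial$ is then bijective exactly when all these sums are finite. This gives the first claim.

For the second, let $\M_3$ be the image. Its $\partial$ is injective, and $N(\M_1)\to N(\M_3)$ is surjective. So if $N(\M_1)\to N(\M_2)$ is bijective, then $\M_1\to\M_3$ and $\M_3\to\M_2$ both induce quasi-isomorphisms. By the first claim the kernel and cokernel are nil. The converse follows from the first claim and exactness.
\end{proof}

Finally, let $N$ be a $\Lambda$-module and $W\subset N$ a finitely generated $S$-submodule. We obtain a coherent shtuka
\[
 \langle W\rangle=[W^\flat\to W],\qquad W^\flat=\{w\in\tau_*W\mid w\tau\in W\},\qquad \sigma(w)=w\tau,\quad \phi(w)=w.
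\]
Its $\partial$ is injective, and the inclusion of $W$ induces a map $N(\langle W\rangle)\to N$.

\section{Proof of Theorem \ref{thm:resolution}}\label{sec:resolution}

\subsection{Away from $\infty$}\label{sec:away}

\begin{proposition}\label{prop:criterion}
A shtuka $\M$ on $Y$ with $P$ and $P'$ finite projective is an Anderson shtuka if and only if it resolves an Anderson module $E$. In that case
\begin{equation}\label{eq:points}
 0\longrightarrow P\otimes_RB\overset{\partial}{\longrightarrow}P'\otimes_RB\overset{\epsilon}{\longrightarrow}E(B)\longrightarrow0
\end{equation}
is exact for every $R$-algebra $B$, and $\Lie E=\coker\sigma$.
\end{proposition}

\begin{proof}
If $\M$ resolves $E$, then the resolution splits over $D$. This gives \eqref{eq:points}. Reducing modulo $\tau$, it also shows that $\sigma$ is injective with cokernel $\Lie E$, so that (S1) holds. We may therefore assume (S1) throughout.

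Since $A$ is finite free over $k[t]$, the terms $\cP$ and $\cP'$ of $\M_\Lambda$ are finite projective over $D[t]$. Let $\hat\partial\colon\hat\cP\to\hat\cP'$ be the base change of $\partial$ to $D\lau$.

We claim that (S2) holds if and only if $\hat\partial$ is bijective. Put $\hat P=P\otimes_{R[t]}R\lau$. An embedding of $P$ as a direct summand of a free $R[t]$-module gives a degree function on $\hat P$, compatible with that on $P\otimes_{R[t]}K\lau$. The module $\hat\cP$ consists of the series $\sum x_i\tau^i$ with $x_i\in\hat P$ and $x_i\to0$, and similarly for $\hat\cP'$. The map $\sigma$ is invertible over $R\lau$. The Frobenius preserves degrees, so (S2) holds if and only if $\nu^ix\to0$ for the members $x$ of a finite generating set of $P$. In that case $\nu^i\to0$ uniformly on sets of bounded degree, and the geometric series in $\nu\tau$ inverts $\sigma^{-1}\hat\partial=1-\nu\tau$. Conversely, if $\sigma x$ has a preimage under $\hat\partial$, then this preimage is $\sum\nu^i(x)\tau^i$, so $\nu^ix\to0$. This proves the claim.

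Suppose that $N=N(\M)$ is finite projective over $D$, and let $t_N$ be the action of $t$ on it. Then
\[
 0\longrightarrow N[t]\xrightarrow{\,t-t_N\,}N[t]\longrightarrow N\longrightarrow0
\]
is a second projective resolution over $D[t]$, so it is homotopy equivalent to $\M_\Lambda$. On $N\lau$ the map $t-t_N$ has the inverse $\sum_{n\ge 0} t_N^nt^{-n-1}$. Hence $\hat\partial$ is bijective.

Conversely, suppose that $\hat\partial$ is bijective. Write $\cP$ as the image of an idempotent endomorphism $e$ of $D[t]^m$. For $x\in\hat\cP$ let $\beta(x)\in \cP$ be the image under $e$ of the polynomial part of $x$. The map $\beta$ is $D$-linear and is the identity on $\cP$. Moreover, the degree of $x-\beta x$ in $t$ is bounded independently of $x$. So $\rho=\beta\hat\partial^{-1}\colon\cP'\to\cP$ is a $D$-linear retraction of $\partial$, and $N$ is isomorphic to the direct summand $(1-\partial\rho)\cP'$ of the projective $D$-module $\cP'$. For $y\in\cP'$ and $x=\hat\partial^{-1}y$, the element
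\[
 y-\partial\rho y=\hat\partial(x-\beta x)
\]
has bounded degree in $t$. Embedding $\cP'$ as a summand in a free $D[t]$-module, we see that $N$ is a direct summand of a free $D$-module and lies in a finitely generated submodule. It is therefore finite projective. As $N/N\tau=\coker\sigma$ is killed by a power of $J$, Corollary \ref{cor:dictionary} finishes the proof.
\end{proof}

For the existence of resolutions we need two lemmas. Call a $\Lambda$-module \emph{induced} if it is of the form $Q\otimes_S\Lambda$ with $Q$ finite projective over $S$.

\begin{lemma}\label{lem:stable}
For every finite projective $\Lambda$-module $G$ there is an induced module $G_1$ such that $G\oplus G_1$ is induced.
\end{lemma}

\begin{proof}
Choose a finite presentation of $G$, with generators $x_i$ and with relations whose coefficients lie in $\Lambda_{\le n}=\bigoplus_{l\le n}S\tau^l$. Put $W=\sum_ix_i\Lambda_{\le n}$. This is a finitely generated $S$-module, since $\tau$ is finite.

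In $N(\langle W\rangle)$ we have $w\tau\otimes1=w\otimes\tau$ for $w\in W^\flat$. By induction on the degree, $(x_i\otimes1)\lambda=x_i\lambda\otimes1$ for all $\lambda\in\Lambda_{\le n}$. So the $x_i\otimes1$ generate $N(\langle W\rangle)$ and satisfy the relations of $G$. Hence $N(\langle W\rangle)\to G$ is an isomorphism, and
\[
 0\longrightarrow W^\flat\otimes_S\Lambda\longrightarrow W\otimes_S\Lambda\longrightarrow G\longrightarrow0
\]
is exact. Since $S$ is regular, $W$ and $W^\flat$ have finite resolutions by finite projective modules. Tensoring these with $\Lambda$ and taking a cone, we obtain a finite resolution of $G$ by induced modules. It splits, because $G$ is projective. So the sum of $G$ and the odd terms is isomorphic to the sum of the even terms.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\delta\colon Q\otimes_S\Lambda\to Q'\otimes_S\Lambda$ be a map of induced modules, of degree at most $n\ge1$ in $\tau$. There is a shtuka $\M$ with finite projective terms, with $P$ of rank $n\cdot\operatorname{rk}Q$, such that $\M_\Lambda$ has the same kernel and cokernel as $\delta$.
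\end{lemma}

\begin{proof}
Put $Q_i=(\tau^i)^*Q$, and write $x\mapsto x^{(i)}$ for the canonical maps $Q_l\to Q_{l+i}$. For $x\in Q$ we have $\delta(x)=\sum_{i\le n}\delta_i(x^{(i)})\tau^i$ with linear maps $\delta_i\colon Q_i\to Q'$. Take $P=Q_0\oplus\dots\oplus Q_{n-1}$ and $P'=Q'\oplus Q_1\oplus\dots\oplus Q_{n-1}$, with
\[
 \sigma(x)=\Big(\sum_{i<n}\delta_ix_i,\ x_1,\dots,x_{n-1}\Big),\qquad
 \phi(x)=\big(-\delta_nx_{n-1}^{(1)},\ x_0^{(1)},\dots,x_{n-2}^{(1)}\big).
\]
The coordinate $x_0$ and the last $n-1$ components of $\partial$ define a unipotent automorphism of $P\otimes_S\Lambda$. In these new coordinates $\partial$ is block triangular, with diagonal blocks $\delta$ and the identity.
\end{proof}

\begin{proposition}\label{prop:existence}
Every Anderson module $E$ over $Y$ is resolved by an Anderson shtuka on $Y$.
\end{proposition}

\begin{proof}
Let $N=N(E)$, and let $I$ be the kernel of the multiplication $A\otimes A\to A$. It is an invertible ideal, and the inclusion $I\subset A\otimes A$ splits over $A$. Tensoring with $N$ over the first copy of $A$ gives an exact sequence
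\begin{equation}\label{eq:diagonal}
 0\longrightarrow N\otimes_AI\longrightarrow N\otimes A\longrightarrow N\longrightarrow0
\end{equation}
of $\Lambda$-modules, where $A\subset\Lambda$ acts on the first two terms through the second copy. By Corollary \ref{cor:dictionary} the module $N\otimes A=(V\otimes A)\otimes_S\Lambda$ is induced. The module $N\otimes_AI$ is a direct summand of a finite sum of copies of it, so it is finite projective. By Lemma \ref{lem:stable}, adding an induced module to both terms turns \eqref{eq:diagonal} into a resolution by induced modules. Now apply Lemma \ref{lem:linear} and Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Near $\infty$}\label{sec:near}

Let $\M$ be an Anderson shtuka on $X$ and $E=E(\M)$. Let $z\in Z$ and let $L$ be a finite extension of $K_z$, with valuation ring $\cO$ and uniformizer $\pi$. In this subsection $P$ and $P'$ denote the base changes of $\M$ and $\M'$ to $\cO\otimes A$. By \eqref{eq:points} we have an exact sequence
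\[
 0\longrightarrow P[1/\pi]\overset{\partial}{\longrightarrow}P'[1/\pi]\overset{\epsilon}{\longrightarrow}E(L)\longrightarrow0.
\]
On $\Lie E(L)$ the element $t$ acts as $\theta$ plus a nilpotent map, and $|\theta|>1$. So $t$ acts bijectively, and $t^{-n}v\to0$ for every $v$.

\begin{proposition}\label{prop:local}
There is a unique $A$-linear map $\lambda\colon P'\to\Lie E(L)$ with $\lambda\partial=0$ and $\exp\circ\lambda=\epsilon$. The sequence
\[
 0\longrightarrow P\overset{\partial}{\longrightarrow}P'\overset{\lambda}{\longrightarrow}\Lie E(L)\longrightarrow0
\]
is exact.
\end{proposition}

\begin{proof}
Put $Q=P'/\partial P$.

\emph{Step 1: $t$ acts bijectively on $Q$.} The map $\pi^iP/\pi^{i+1}P\to\pi^iP'/\pi^{i+1}P'$ induced by $\partial$ is bijective. For $i=0$ this follows from (S3), and for $i>0$ the map coincides with $\sigma$. So $\partial\colon P/\pi^nP\to P'/\pi^nP'$ is bijective for all $n$, and
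\begin{equation}\label{eq:shrink}
 Q=\pi^nP'/\partial(\pi^nP).
\end{equation}
The $\cO$-modules $P/tP$ and $P'/tP'$ are finite, hence complete. Passing to the limit over $n$, we find that $\partial\colon P/tP\to P'/tP'$ is bijective. The snake lemma gives the claim.

\emph{Step 2: uniqueness.} The difference of two maps $\lambda$ sends $Q$ to a $t$-divisible submodule of the discrete group $\ker\exp$. Such a submodule is zero, because $t^{-n}v\to0$.

\emph{Step 3: existence.} Let $y_1,\dots,y_m$ generate $P'$. For $w\in(\cO\otimes A)^m$ write $\bar w=\sum w_iy_i$. The maps $c\mapsto\epsilon(cy_i)$ are given by $k$-linear polynomials. So for large $n$ we can define an $A$-linear map
\[
 \ell\colon(\pi^n\cO\otimes A)^m\to\Lie E(L)
\]
by sending $c\otimes a$ in the $i$-th place to $a\log\epsilon(cy_i)$. It satisfies $\exp\ell(w)=\epsilon(\bar w)$. For fixed $w\in(\cO\otimes A)^m$ we have $\ell(cw)\to0$ as $c\to0$ in $\cO$.

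If $\bar w=0$, then $\ell(cw)$ lies in the discrete group $\ker\exp$, so it vanishes for all small $c$. Apply this to finitely many generators $w$ of the module of relations between the $y_i$, and increase $n$ accordingly. The elements $cw$ with $c\in\pi^n\cO$ span the kernel of $(\pi^n\cO\otimes A)^m\to\pi^nP'$ over $A$. Hence $\ell$ factors through a map $\lambda\colon\pi^nP'\to\Lie E(L)$. Note that $\lambda(cy)\to0$ as $c\to0$, for each fixed $y\in P'[1/\pi]$.

Likewise, for $x$ in a finite generating set of $P$, the element
\[
 \lambda\partial(cx)=\lambda(c\,\sigma x)-\lambda(c^q\phi x)
\]
lies in $\ker\exp$ and tends to $0$ with $c$. After increasing $n$ again, $\lambda$ kills $\partial(\pi^nP)$. By \eqref{eq:shrink} it induces a map $\lambda\colon Q\to\Lie E(L)$, and $\exp\circ\lambda=\epsilon$.

\emph{Step 4: surjectivity.} Choose coordinates $E_L\cong\Ga^d$. Each coordinate embedding $\Ga\to E_L$ is an element of $N(E)\otimes_RL$. So it has the form $c\mapsto\epsilon(\sum_lc^{q^l}u_l)$, for finitely many $u_l\in P'[1/\pi]$. For small $c$ the element $\lambda(\sum_l c^{q^l}u_l)$ is small, and hence is the logarithm of this point. Thus the image of $\lambda$ contains a neighbourhood of $0$. It is an $A$-module and $t^{-n}v\to0$ for all $v$, so it is everything.

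\emph{Step 5: injectivity.} The element $t$ acts bijectively on $Q$ and on $\Lie E(L)$, hence on $\ker(\lambda\colon Q\to\Lie E(L))$. This kernel lies in $\ker(Q\to E(L))$, which embeds in $P[1/\pi]/P$ by the snake lemma. The latter is a direct summand of a finite sum of copies of $(L/\cO)\otimes A$, and so is a projective $A$-module. It has no non-zero $t$-divisible submodule. So $\lambda$ is injective on $Q$.
\end{proof}

By uniqueness, $\lambda$ is natural in $\M$ and in $L$.

\subsection{Conclusion}\label{sec:conclusion}

\begin{lemma}\label{lem:extend}
Every Anderson shtuka on $Y$ extends to an Anderson shtuka on $X$.
\end{lemma}

\begin{proof}
Extend $P$ to a coherent sheaf on $X_A$ and let $\M$ be its reflexive hull. This is locally free, as $X_A$ is a regular surface. Define $\M'$ by gluing $P'$ on $Y\times\Spec A$ to $\M$ on $X_A-\Gamma$, along $\sigma$. For some $m$ the map $j$ extends to a map $\tau^*\M\to\M'(mZ)$. It then sends $\tau^*(\M(-nZ))$ into $\M'((m-qn)Z)$. If $(q-1)n>m$, the pair $\M(-nZ)$, $\M'(-nZ)$ is therefore a shtuka whose $j$ vanishes along $Z\times\Spec A$.
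\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
Part (2) follows from Proposition \ref{prop:existence} and Lemma \ref{lem:extend}, and the representability in (1) from Proposition \ref{prop:criterion}. It remains to check the exactness of the sequence, in which $\M'\to\Ebar$ is given by $\epsilon$ and the maps $\lambda$.

Let $U\subset X$ be a non-empty affine open, and let $z$ run over $U\cap Z$. The sequence
\[
 0\longrightarrow\cO_X(U)\longrightarrow\cO_X(U\cap Y)\times\prod_z\cO_z\longrightarrow\prod_zK_z\longrightarrow0
\]
is exact. It stays exact after tensoring with the flat $\cO_X(U)$-modules $\M(U)$ and $\M'(U)$. The map $\partial$ between the two resulting sequences is injective on every term. By \eqref{eq:points} and Proposition \ref{prop:local}, the cokernels form an exact sequence
\[
 0\longrightarrow\M'(U)/\partial\M(U)\longrightarrow E(U\cap Y)\times\prod_z\Lie E(K_z)\longrightarrow\prod_zE(K_z)\longrightarrow0 .
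\]
The map to the last term is $(e,(v_z)_z)\mapsto(e-\exp v_z)_z$, whose kernel is $\Ebar(U)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We first verify \eqref{eq:units}. Let $i\colon Y\to X$ be the inclusion. The sheaf $\Ebar$ is the kernel of a map from the product of $i_*E$ and the skyscrapers $\Lie E(K_z)$ to the product of the skyscrapers $E(K_z)$. This map is surjective, since $E(K)$ is dense in $E(K_z)$ and $\exp$ is open. By Lemma \ref{lem:vector}, $E$ is isomorphic as an abelian sheaf to a coherent sheaf on the affine scheme $Y$. So $i_*E$ has no higher cohomology, and the long exact sequence gives \eqref{eq:units}.

For any shtuka $\M$ on $X$, let $\M^\bullet$ be the complex $\partial\colon\M\to\M'$ of sheaves of $A$-modules on $X$, in degrees $0$ and $1$. Theorem \ref{thm:ext} follows from Theorem \ref{thm:resolution} and the next statement, which is known (\cite{Lafforgue,Carlitz,Mornev}).

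\begin{proposition}
There are natural isomorphisms $\Ext^i(\one,\M)\cong\HH^i(X,\M^\bullet)$.
\end{proposition}

\begin{proof}
The right hand side is a $\delta$-functor in $\M$, and it equals $\Hom(\one,\M)$ for $i=0$. The exact functors that send a shtuka to its first and to its second term have the right adjoints
\[
 \cI\mapsto[\cI\to0]\qquad\text{and}\qquad\cI\mapsto[\cI\oplus\tau_*\cI\to\cI],
\]
where in the second case $\sigma$ and $\phi$ are the two projections. If $\cI$ is an injective quasi-coherent sheaf on $X_A$, then both shtukas are injective, and every shtuka embeds into a sum of two of this kind. In both cases the associated complex is quasi-isomorphic to $\cI$ in degree $0$, and $\cI$ is flasque because $X_A$ is noetherian. So the $\delta$-functor is effaceable, and hence is the derived functor of $\Hom(\one,-)$.
\end{proof}

\section{Proof of Theorem \ref{thm:equivalence}}\label{sec:equivalence}

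Restriction of Anderson shtukas from $X$ to $Y$ is faithful, and it is essentially surjective by Lemma \ref{lem:extend}. A morphism $\M_1|_Y\to\M_2|_Y$ extends to a morphism of Anderson shtukas $\M_1(-nZ)\to\M_2$ for large $n$. So the category on $Y$ is the localization of the category on $X$ at the morphisms that are isomorphisms over $Y$. We may therefore work on $Y$.

Let $\mathsf L$ be the localization at the nil-isomorphisms. By Lemma \ref{lem:nil} the functor $\M\mapsto E(\M)$ factors through $\mathsf L$, and by Proposition \ref{prop:existence} it is essentially surjective. For each $f\colon E(\M_1)\to E(\M_2)$ we will construct a morphism $[f]\colon\M_1\to\M_2$ in $\mathsf L$ such that
\begin{equation}\label{eq:section}
 E([f])=f,\qquad[f'f]=[f'][f],\qquad[E(g)]=g
\end{equation}
for all morphisms of shtukas $g$. The last identity then holds for all morphisms $g$ of $\mathsf L$, so this proves full faithfulness.

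\subsection{Small morphisms}

Let $\M$ be an Anderson shtuka and $N=N(\M)$. Let $c\colon P'\to N$ be the canonical map and $W=W(\M)$ its image. We have $c(\sigma x)=c(\phi x)\tau$, so $(c\phi,c)$ is a morphism $\M\to\langle W\rangle$.

This morphism is surjective. Indeed, if $w\tau=c(y)$ then $y$ vanishes in $N/N\tau=P'/\sigma P$. So $y=\sigma x$ for some $x$, and $w=c(\phi x)$ because $\tau$ is injective on $N$. The surjection $N\to N(\langle W\rangle)$ has a left inverse, so it is bijective. By Lemma \ref{lem:nil} the kernel of $\M\to\langle W\rangle$ is nil. This kernel is also locally free. To see this, note that $W$ and $W^\flat$ have no $R$-torsion. They thus have positive depth at every maximal ideal of $S$, and so have projective dimension at most one.

Call $f\colon E(\M_1)\to E(\M_2)$ \emph{small} if it maps $W(\M_1)$ into $W(\M_2)$. Composites of small morphisms are small, and so are the morphisms $E(g)$. For small $f$ form the fibre product
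\[
 \M_f=\M_1\times_{\langle W(\M_2)\rangle}\M_2,
\]
with projections $p_1$ and $p_2$. The map $p_1$ is surjective, and its kernel is nil and locally free. So $\M_f$ is an Anderson shtuka by Proposition \ref{prop:criterion}, the map $p_1$ is a nil-isomorphism, and $E(p_2)=fE(p_1)$. Put $[f]=p_2p_1^{-1}$.

If $g_1\colon\M\to\M_1$ and $g_2\colon\M\to\M_2$ satisfy $E(g_2)=fE(g_1)$, then $(g_1,g_2)$ factors through $\M_f$. Hence
\begin{equation}\label{eq:universal}
 g_2=[f]g_1\quad\text{in }\mathsf L.
\end{equation}
In particular $[E(g)]=g$. Now let $f'\colon E(\M_2)\to E(\M_3)$ be small too, and let $q_1$ and $q_2$ be the projections attached to the small morphism $f'E(p_2)$. By \eqref{eq:universal},
\[
 [f'f]\,p_1q_1=q_2=[f']\,p_2q_1=[f'][f]\,p_1q_1 .
\]
As $p_1q_1$ is invertible in $\mathsf L$, we have \eqref{eq:section} for small morphisms.

\subsection{Arbitrary morphisms}

Define a shtuka $\M^+=[P\oplus\tau_*P'\to P'\oplus\tau_*P']$ by
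\[
 \sigma(x,y)=(\sigma x,y),\qquad\phi(x,y)=(\phi x+y,0).
\]
The inclusion $\M\to\M^+$ has nil cokernel, so $\M^+$ is an Anderson shtuka resolving the same module. We have $W(\M^+)=W+W\tau$. Iterating, we get nil-isomorphisms $e_n\colon\M\to\M^{+n}$ for which the submodules $W(\M^{+n})$ exhaust $N$.

Given any $f\colon E(\M_1)\to E(\M_2)$, the morphism $E(e_n)f$ is therefore small for large $n$. Put $[f]=e_n^{-1}[E(e_n)f]$. This does not depend on $n$, by \eqref{eq:section} for small morphisms. Given also $f'$, choose $m$ so that $f''=E(e_m)f'E(e_n)^{-1}$ is small. Then $[f']=e_m^{-1}[f'']e_n$, and
\[
 [f'f]=e_m^{-1}[f''][E(e_n)f]=[f'][f].
\]
This proves \eqref{eq:section}, and with it Theorem \ref{thm:equivalence}.\qed

\section{Proof of Theorem \ref{thm:motive}}\label{sec:motive}

\subsection{The generic fibre}

In the next lemma the base is either $R$ or $K$. Let $E$ be an Anderson module, with $N=N(E)$ and with motive $M=\Hom_D(N,D)$, a left $\Lambda$-module. For left or right $\Lambda$-modules put $G^\dagger=\Hom_\Lambda(G,\Lambda\otimes_A\Omega)$.

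\begin{lemma}\label{lem:duality}
The functor $\dagger$ turns two-term resolutions of $N$ by finite projective $\Lambda$-modules into such resolutions of $M$, and conversely. The identifications are natural in $E$.
\end{lemma}

\begin{proof}
Any two such resolutions are homotopy equivalent, so it is enough to treat \eqref{eq:diagonal}. We have $\Hom_\Lambda(N\otimes A,\Lambda)=M\otimes A$, compatibly with the action of $A\otimes A$. As $I$ is invertible, $\Hom_\Lambda(-,\Lambda)$ transforms the first map of \eqref{eq:diagonal} into the natural map $M\otimes A\to M\otimes_AI^{-1}$. Now $I^{-1}/(A\otimes A)=(I/I^2)^{-1}=\Omega^{-1}$ is projective over $A$. So this map is injective, with cokernel $M\otimes_A\Omega^{-1}$. The converse is symmetric, since $N=\Hom_D(M,D)$.
\end{proof}

If $E$ is abelian, then $M$ has the standard projective resolution
\begin{equation}\label{eq:standard}
 0\longrightarrow\Lambda\otimes_S\tau^*M\longrightarrow\Lambda\otimes_SM\longrightarrow M\longrightarrow0 .
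\end{equation}
Here the first map is the difference of the structure map $\tau^*M\to M$ and the inclusion $\tau^*M=S\tau\otimes_SM\subset\Lambda\otimes_SM$. Its dual is $\cD(E)_\Lambda$. Hence $\cD(E)$ is an Anderson shtuka, and it resolves $E$, naturally in $E$.

\begin{proof}[Proof of (1)]
We work over $K$. Let $\M$ be an Anderson shtuka resolving $E$. Its dual is a resolution
\[
 0\longrightarrow\Lambda\otimes_SP'^*\xrightarrow{\ \sigma^*-j^*\ }\Lambda\otimes_SP^*\overset{\rho}{\longrightarrow}M\longrightarrow0,
\]
where $j^*$ takes values in $\tau^*P^*=S\tau\otimes_SP^*$. The maps $\rho\colon P^*\to M$ and $\tau^*\rho\circ j^*\colon P'^*\to\tau^*M$ define a morphism from this resolution to \eqref{eq:standard} over the identity of $M$. It has degree zero in $\tau$. Its dual is therefore a morphism of shtukas $\cD(E)\to\M$, which is a nil-isomorphism by Lemma \ref{lem:nil}. Since $\phi$ is injective on $\cD(E)$, the kernel is zero. So $\M$ has rank at least $r$.

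Suppose that the rank is $r$. Then the map $j$ of $\M$ is generically bijective, hence injective. The map $j$ of $\cD(E)$ is bijective, so by the snake lemma $j$ is injective on the cokernel. As $\tau$ is faithfully flat, $\phi$ is injective on the cokernel as well. But the cokernel is nil, so it vanishes.
\end{proof}

Every automorphism of $E$ comes from one of $\cD(E)$. So in the case of rank $r$, the isomorphism $\cD(E)\cong\M$ can be chosen to induce the identity of $E$.

\subsection{The model $\Emot$}\label{sec:maximal}

\begin{proof}[Proof of (2)]
By (1) and Lemma \ref{lem:extend}, the models in question are those resolved by an extension of $\cD(E)$ to an Anderson shtuka on $Y$. Fix a basis of the $\Frac S$-vector space spanned by $M^*$. In this basis $\nu x=gx^{(1)}$ for an invertible matrix $g$.

For a maximal ideal $\fp$ of $R$, let $S_\fp$ be the localization of $S$ at the prime $\fp S$ of height one. The other primes of height one are those of $K\otimes A$. Finite projective $S$-modules are the same as reflexive ones, and these are determined by their localizations in height one. So the extensions of $\cD(E)$ correspond to the families of $\nu$-stable $S_\fp$-lattices $T_\fp$, almost all of which are spanned by the fixed basis. The correspondence is given by
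\[
 P=M^*\cap\bigcap_\fp T_\fp,\qquad P'=\tau^*M^*\cap\bigcap_\fp\sigma T_\fp .
\]
Condition (S2) is automatic, since it only involves $\cD(E)$.

For the $\fp$-adic maximum norm we have
\[
 |g^{-1}|^{-1}\,|x|^q\le|\nu x|\le|g|\,|x|^q .
\]
Let $T_\fp^{\max}$ be the set of vectors whose orbit under $\nu$ is bounded. It is a $\nu$-stable $S_\fp$-module. It contains all $x$ with $|x|^{q-1}\le|g|^{-1}$, and all its elements satisfy $|x|^{q-1}\le|g^{-1}|$. So it is a lattice. It contains every stable lattice, and it is spanned by the basis if $g\in\mathrm{GL}_r(S_\fp)$, which is the case for almost all $\fp$. We obtain a largest extension $\cL$ of $\cD(E)$, and we put $\Emot=E(\cL)$. Every other extension maps to $\cL$, so its model is $\le\Emot$. Morphisms preserve bounded orbits, so $\cL$ is functorial in $E$.

If $\cE$ is a model which is abelian over $Y$, then $\cD(\cE)$ is an extension of $\cD(E)$ that resolves $\cE$, and its $j$ is bijective. In a basis of its lattice at $\fp$ we therefore have $g\in\mathrm{GL}_r(S_\fp)$. So $\cD(\cE)=\cL$.
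\end{proof}

\begin{proof}[Proof of (3)]
First regard $E$ as a Drinfeld $k[t]$-module. Its rank is $r'=r\,[A:k[t]]$, which is also the degree in $\tau$ of the action of $t$. For a model $\cE$ with $N(\cE)=V\otimes_RD$, apply Lemma \ref{lem:linear} to the resolution $t-t_N$ from the proof of Proposition \ref{prop:criterion}. As $V$ has rank one, we obtain an Anderson $k[t]$-shtuka of rank $r'$ resolving $\cE$. So $\cE\le E(\cL_t)$, where $\cL_t$ is the largest extension formed with coefficients in $k[t]$.

By functoriality $A$ acts on $\cL_t$. Its terms become finite $S$-modules that are projective over $R[t]$. They have depth two at all maximal ideals, so they are projective over $S$, of rank $r$. The $A$-shtuka $\cL_t$ resolves a model of the $A$-module $E$, so it is an Anderson shtuka by Proposition \ref{prop:criterion}. Hence $E(\cL_t)\le\Emot$, and so $\cE\le\Emot$ for every model $\cE$.

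The $k$-linear automorphisms of $\Ga$ over $K$ are scalars. So $\cE\to\Emot$ is a linear map of line bundles, and $\cE$ is determined by $\Lie\cE=\fa\Lie\Emot$, where $\fa$ is a non-zero ideal of $R$. The subshtuka $\fa\cL\subset\cL$ is an Anderson shtuka of rank $r$, and its cokernel of $\sigma$ is $\fa\Lie\Emot$. It therefore resolves $\cE$.
\end{proof}

\subsection{A model larger than $\Emot$}

\begin{proof}[Proof of (4)]
Let $R=k[\theta]$ and $u=t-\theta$. Define Anderson modules $\cE$ and $\cE_0$ on $\Ga^2$ by
\begin{align*}
 \cE\colon&\quad t\cdot(y,w)=\big(\theta y+(1+\theta)y^q+w^{q^2},\ \theta w+\theta y\big),\\
 \cE_0\colon&\quad t\cdot(y,v)=\big(\theta y+(1+\theta)y^q+\theta^{q^2}v^{q^2},\ \theta v+y\big).
\end{align*}
The map $(y,v)\mapsto(y,\theta v)$ shows that they are models of the same $E$, with $\cE$ strictly larger than $\cE_0$. We will show that $E$ is abelian of rank two and that $\cE_0=\Emot$.

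The resolution $t-t_N$ of $N(\cE_0)$ is the first of the two matrices
\[
 \begin{pmatrix}u-(1+\theta)\tau&-\theta^{q^2}\tau^2\\-1&u\end{pmatrix},\qquad
 \begin{pmatrix}u^2-(1+\theta)u^{(1)}\tau&-\tau\\-\theta^q\tau&1\end{pmatrix}.
\]
Eliminating the entry $\pm1$ from either matrix leaves
\[
 \delta=u^2-(1+\theta)u^{(1)}\tau-\theta^{q^2}\tau^2 .
\]
Over $K$ the motive is $\Lambda/\Lambda\delta$, which is free over $K[t]$ on $1$ and $\tau$. So $E$ is abelian of rank two. The second matrix shows that $\cE_0$ is resolved by the shtuka on $S^2$ with
\[
 \sigma=\begin{pmatrix}u^2&0\\0&1\end{pmatrix},\qquad
 j=\begin{pmatrix}(1+\theta)u^{(1)}&1\\\theta^q&0\end{pmatrix}.
\]
As $\det j=-\theta^q$, its lattice is $T_\fp^{\max}$ for all $\fp\ne(\theta)$.

Let $\ord$ be the $\theta$-adic valuation on $\Frac S$, for which $u$ is a unit. For $x'=\nu x$ we have
\[
 x_1'=u^{-2}\big((ux_1+x_2)^{(1)}+\theta(ux_1)^{(1)}\big),\qquad x_2'=\theta^qx_1^{(1)} .
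\]
The two terms in $x_1'$ have valuations that differ modulo $q$, unless one of them is zero. Hence
\[
 \ord x_1'=\min\big(q\ord(ux_1+x_2),\ 1+q\ord x_1\big),\qquad \ord x_2'=q+q\ord x_1 .
\]
If $x$ is not integral, it follows that $\ord x_1'<0$ and $\ord x_1'<\ord x_2'$. By the same formulas, each further application of $\nu$ preserves these two inequalities and multiplies the valuation of the first coordinate by $q$. So the orbit of $x$ is unbounded. The lattice is thus maximal at $(\theta)$ too, and $\cE_0=\Emot$.
\end{proof}

In this example $\Emot(R)\neq\cE(R)$ inside $E(K)$. So in Corollary \ref{cor:gazda} the model $\Emot$ cannot be replaced by an arbitrary model, even by a larger one.

\subsection{Proof of Corollary \ref{cor:gazda}}

We recall the description of Gazda's modules from \cite{Integral,Regulators}, in our notation. The regulated extensions of $\one$ by $M^*$ over $K$ form the module $\tau^*M^*/\partial M^*$, which is $E(K)$ by \eqref{eq:points}. Such an extension is integral if it is represented by some $y$ with $\sigma^{-1}y\in M^*_R[J^{-1}]$. Here $M^*_R$ is the largest finitely generated $S$-module spanning $M^*$ that $\nu$ maps into $M_R^*[J^{-1}]$, and $[J^{-1}]$ denotes sections away from $\Gamma$. By \S\ref{sec:maximal}, $M_R^*$ is the first term of $\cL$, and the condition on $y$ says that it lies in the second term of $\cL$. So the integral regulated extensions form the submodule $\Emot(R)$ of $E(K)$.

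Now let $E$ be uniformizable. The modules $\Ext^{1,\mathrm{reg}}_{R,\infty}(\one,M^*)$ and $\Cl(M^*)$ are the kernel and the cokernel of a map $r_B$ from $\Ext^{1,\mathrm{reg}}_R(\one,M^*)$ to the first Galois cohomology of the Betti module at the places in $Z$. The Betti module consists of the solutions of $\partial\xi=0$ with coefficients in a Tate algebra. The map $r_B$ sends $y$ to the cocycle $\gamma\mapsto\gamma\xi-\xi$, where $\partial\xi=y$. All these solutions are defined over finite separable extensions $L$ of the $K_z$.

Extend $\cL$ to $X$ and use the notation of \S\ref{sec:near}. The Tate module in question is $P^{\mathrm{an}}=(\varprojlim P/\pi^nP)[1/\pi]$, and similarly for $P'$. By Step 1 of the proof of Proposition \ref{prop:local}, $\partial$ is bijective on the $\pi$-adic completions. Together with that proposition, this gives quasi-isomorphisms
\[
 \big[P^{\mathrm{an}}\to P'^{\,\mathrm{an}}\big]\simeq\big[P[1/\pi]/P\to P'[1/\pi]/P'\big]\simeq\big[\Lie E(L)\overset{\exp}{\longrightarrow}E(L)\big].
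\]
They are natural in $L$ and compatible with the maps from $P'[1/\pi]$ to the terms of degree one. Passing to the limit over $L$, they identify the Betti module with the period lattice $\ker\exp$. Up to sign, they identify $r_B$ with the connecting map
\[
 \Emot(R)\longrightarrow\prod_{z\in Z}\rH^1(K_z,\ker\exp)=E(K_\infty)/\exp\Lie E(K_\infty).
\]
The last equality holds by uniformizability and the additive form of Hilbert 90. Its kernel and cokernel are as claimed, by \eqref{eq:units}.\qed

\end{document}
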